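\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\DeclareMathOperator{\sgn}{sgn}
\nc{\Z}{{\mathbb Z}} \nc{\N}{{\mathbb N}} \nc{\Q}{{\mathbb Q}} \nc{\C}{{\mathbb C}}
\nc{\calH}{{\mathcal H}} \nc{\calL}{{\mathcal L}} \nc{\calM}{{\mathcal M}}
\nc{\calO}{{\mathcal O}} \nc{\calR}{{\mathcal R}} \nc{\calI}{{\mathcal I}}
\nc{\bfs}{{\bf s}} \nc{\bfp}{{\bf p}} \nc{\bfq}{{\bf q}} \nc{\bfy}{{\bf y}}
\nc{\ol}{\overline} \nc{\eps}{\varepsilon} \nc{\gk}{\kappa} \nc{\gl}{\lambda}
\nc{\ho}{{\hat 1}} \nc{\hf}{\tfrac12}
\nc{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Alternating Two-one Formulas]{Alternating Two-one Formulas for Multiple Harmonic Sums and Euler Sums}
\author{Claude}
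\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small\noindent
\textbf{Abstract.} We extend the Two-one formula of Ohno--Zudilin and Zhao to truly alternating sums. The odd arguments on its right hand side may now carry arbitrary signs. A companion formula removes the parity condition and extends a convolution formula of Charlton, Hoffman and Sato to all indices. Both come from binomial identities that cover every alternating multiple harmonic sum with even upper limit. We then prove that the list is complete: even if arbitrary complex colors and arbitrary levels are allowed on both sides, there is no other linear identity of this type.}
\end{quote}

\section{Introduction}\label{sec:intro}
The Two-one formula collapses multiple zeta star values of large depth to multiple zeta values of small depth. It was conjectured by Ohno and Zudilin \cite{OZ} and proved by Zhao \cite{Zhao}, who deduced it from an identity for finite sums with a binomial weight. By now such an identity is known for every index consisting of positive integers \cite{Zhao,HHZ}. The first of the three research directions proposed at the end of \cite{Zhao} is a theory of these identities for truly alternating sums. In this paper we construct such a theory and show that it cannot be enlarged.

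We begin with the notation. Put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For $\bfs\in\N^\ell$ and $\bfy\in(\C^*)^\ell$ the \emph{multiple harmonic sum} (MHS) with \emph{colors} $\bfy$ is
\[
H_n(\bfs;\bfy)=\sum_{n\ge k_1>\cdots>k_\ell\ge1}\ \prod_{i=1}^\ell\frac{y_i^{k_i}}{k_i^{s_i}} .
\]
Its depth is $\ell$ and its weight is $s_1+\cdots+s_\ell$. With weak inequalities we write $H_n^\star$. If all $y_i=\pm1$ the sum is called \emph{alternating}. We then omit $\bfy$ and write $\ol{s_i}$, regarded as the integer $-s_i$, when $y_i=-1$. The limits as $n\to\infty$ are the \emph{Euler sums} $\zeta$ and $\zeta^\star$. For an alternating index $\bfp=(p_1,\dots,p_r)$ put
\[
\calH^\sharp_n(\bfp)=\sum_{k_1\ge\cdots\ge k_r\ge1}2^{\#\{k_1,\dots,k_r\}}B_{n,k_1}\prod_{j=1}^r\frac{\sgn(p_j)^{k_j}}{k_j^{|p_j|}},
\qquad B_{n,k}=\frac{\binom nk}{\binom{n+k}k}.
\]
If $p_1\ne1$, let $\zeta^\sharp(\bfp)$ be the same sum without $B_{n,k_1}$. It equals $\sum 2^{\ell(\bfq)}\zeta(\bfq)$, where $\bfq$ runs over the indices obtained by merging adjacent entries of $\bfp$ and $\ell(\bfq)$ is the depth. With $\{2\}^a$ denoting $a$ copies of $2$, the Two-one formula reads
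\begin{equation}\label{equ:21}
\zeta^\star(\{2\}^{a_1},1,\dots,\{2\}^{a_r},1)=\zeta^\sharp(2a_1+1,\dots,2a_r+1)\qquad(a_1\ge1).
\end{equation}

To introduce signs we sum over half-integers and allow only integers to repeat. For $m,m'\in\hf\N$ write
\[
m\succeq m'\quad\text{if}\quad m>m'\ \text{ or }\ m=m'\in\N .
\]
A \emph{mixed index} is a string of symbols $s$ and $\tilde s$ with $s\in\N$. Let $\psi_s(m)=m^{-s}$ for $m\in\N$ and $\psi_{\tilde s}(m)=m^{-s}$ for $m\in\N-\hf$, both functions being zero elsewhere. We also use the symbol $\ho$, with
\[
\psi_{\ho}(m)=\psi_1(m)-\psi_{\tilde1}(m)=\frac{(-1)^{2m}}m .
\]
Define $S_n(\emptyset)=1$ and
\[
S_n(s_1,\dots,s_\ell)=\sum_{n\ge m_1\succeq\cdots\succeq m_\ell>0}\ \prod_{i=1}^\ell\psi_{s_i}(m_i),
\qquad S(\bfs)=\lim_{n\to\infty}S_n(\bfs).
\]
The limit exists if $s_1\ne1,\tilde1$, because then $S_n-S_{n-1}=O(n^{-2+\eps})$. For $\bfs\in\N^\ell$ we have $S_n(\bfs)=H_n^\star(\bfs)$. By separating equal summation indices and sorting by parity, one sees that the $S_n(\bfs)$ with mixed $\bfs$ of weight $w$ span the same space of sequences as the alternating sums $H^\star_{2n}$ of weight $w$. Their limits are a variant of the multiple mixed values of \cite{XZ1}.

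Our first result allows all $2^r$ choices of signs on the right of \eqref{equ:21}.

\begin{thm}\label{thm:alt21}
Let $a_1,\dots,a_r\in\N_0$ and $p_j\in\{2a_j+1,\ol{2a_j+1}\}$, with $p_1\neq1$. Put $e_j=1$ if the number of bars among $p_1,\dots,p_j$ is even, and $e_j=\ho$ if it is odd. Then
\[
S(\{2\}^{a_1},e_1,\dots,\{2\}^{a_r},e_r)=\zeta^\sharp(p_1,\dots,p_r).
\]
\end{thm}

Without bars this is \eqref{equ:21}. Two other instances are
\begin{align*}
\sum_{n_1\ge\cdots\ge n_a\ge1}\frac{H_{2n_a}(\ol1)}{n_1^2\cdots n_a^2}&=\zeta(\ol{2a+1}),\\
S(\{2\}^a,\ho,\{2\}^b,1)&=4\zeta(\ol{2a+1},\ol{2b+1})+2\zeta(2a+2b+2).
\end{align*}
Together with $1$, the values in Theorem~\ref{thm:alt21} span all Euler sums over $\Q[\pi^2]$; see Corollary~\ref{cor:span}.

More generally, let $\bfs$ be any nonempty index with entries in $\N\cup\{\ho\}$. Turn it into a word in three letters by the substitution
\begin{equation}\label{equ:subst}
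1\mapsto Y_+,\qquad \ho\mapsto Y_-,\qquad s\mapsto XY_-^{s-2}X\quad(s\ge2).
\end{equation}
If the last letter is $X$, change it to $Y_-$ and put $\delta(\bfs)=-1$. Otherwise put $\delta(\bfs)=1$. Write the resulting word as $X^{n_1-1}Y_{\eta_1}\cdots X^{n_r-1}Y_{\eta_r}$ and set
\[
\sigma(\bfs)=(\eta_1n_1,\ \eta_1\eta_2n_2,\ \eta_2\eta_3n_3,\ \dots,\ \eta_{r-1}\eta_rn_r).
\]
Call an alternating index \emph{tame} if no initial segment of it has an even number of bars and an odd number of even entries. We shall see that $\sigma$ is a bijection onto the tame indices. Finally let ${}^\vee$ interchange $s$ and $\tilde s$, and accordingly put $\psi_{\ho^\vee}=-\psi_\ho$.

\begin{thm}\label{thm:general}
Let $\bfs=(s_1,\dots,s_\ell)$ have entries in $\N\cup\{\ho\}$ and let $\sigma(\bfs)=(p_1,\dots,p_r)$.
\begin{enumerate}
\item[\upshape(i)] If $s_1\ne1$ then $\delta(\bfs)\,\zeta^\sharp(p_1,\dots,p_r)=S(\bfs)$.
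\item[\upshape(ii)] If $s_1\ne\ho$ then
\[
\delta(\bfs)\,\zeta^\sharp(-p_1,p_2,\dots,p_r)=\lim_{n\to\infty}\sum_{i=0}^\ell(-1)^iS_n(s_i^\vee,\dots,s_1^\vee)\,S_n(s_{i+1},\dots,s_\ell).
\]
\end{enumerate}
\end{thm}

An index whose only bar is on its first entry is tame. So part (ii) applies to every convergent non-alternating $\zeta^\sharp(\bfp)$, whatever the parities of the entries. In that case no $s_i$ equals $1$, and all factors converge separately. For example, $\bfs=(2,\ho)$ gives
\[
2\zeta(3)=S(2,\ho)-S(\tilde2)S(\ho)-S(\ho,\tilde2).
\]

As in \cite{Zhao}, the formulas for infinite sums come from identities for finite ones. We determine all such identities. For $N,M\in\N$ let $\calL_N$ and $\calM_M$ be the complex vector spaces spanned by the sequences
\[
n\mapsto H_{Nn}(\bfs;\bfy)\qquad\text{and}\qquad
n\mapsto\sum_{\substack{k_1>\cdots>k_\ell\ge1\\ M\mid k_1}}B_{n,k_1/M}\prod_{i=1}^\ell\frac{y_i^{k_i}}{k_i^{s_i}},
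\]
respectively, where $\ell\ge1$, $\bfs\in\N^\ell$ and $\bfy\in(\C^*)^\ell$ are arbitrary. An identity of Two-one type is then an element of $\calL_N\cap\calM_M$.

\begin{thm}\label{thm:complete}
The following sequences form a basis of $\calL_N\cap\calM_M$.
\begin{enumerate}
\item[\upshape(i)] If $N$ is odd: the $H_n^\star(\bfs)$ with entries in $\N$.
\item[\upshape(ii)] If $N$ is even and $M$ is odd: the $S_n(\bfs)$ with entries in $\N\cup\{\ho\}$. Up to sign, these are the $\calH_n^\sharp(\bfp)$ with $\bfp$ tame.
\item[\upshape(iii)] If $N$ and $M$ are even: the $H^\star_{2n}(\bfs)$ for all alternating indices $\bfs$.
\end{enumerate}
\end{thm}

In weight $w$ the three lists have $2^{w-1}$, $F_{2w+1}$ and $2\cdot3^{w-1}$ members, where $F_j$ are the Fibonacci numbers. Part (i) explains why the alternating theory is invisible at the upper limit $n$: not even $H_n(\ol1)$ has an expansion of this type. At the upper limit $2n$ every alternating sum has one, and higher levels and other colors add nothing.

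Let us compare with earlier work. The first binomial identities of this kind are due to Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HHT}. For $\bfs\in\N^\ell$, Theorem~\ref{thm:general}(i) is Zhao's general formula. Li and Yan \cite{LY1,LY2} treated star sums whose indices all lie in one residue class. When all $s_i\ge2$, so that $p_1$ is even and the other $p_j$ are odd, Theorem~\ref{thm:general}(ii) is the convolution formula of Charlton, Hoffman and Sato \cite[Theorem~1.2]{CHS}. They raise the problem of admitting entries equal to $1$, which our theorem solves.

The closest work is that of Hirose and Sato \cite{HS}. They explain Zhao's formula, including its finite form, by a translation invariance of iterated beta integrals. Theorem~\ref{thm:colored} below is a finite counterpart of their translation by $\hf$ and uses the same kind of differential forms, so it may be possible to reach our identities from their theory as well. They also classify the cases in which their integrals live on curves of genus zero. Theorem~\ref{thm:complete} is a different statement, since it rules out all further linear identities, however obtained. We also note that Xu and Zhao \cite{XZ2} expressed central binomial series with indices of mixed parity by iterated integrals of level four.

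The MHS identities are stated in \S\ref{sec:MHS}. They are proved in \S\ref{sec:lemma} and \S\ref{sec:proofs}, together with Theorems~\ref{thm:alt21} and \ref{thm:general}. In \S\ref{sec:colored} we treat arbitrary colors and levels, and in \S\ref{sec:complete} we prove Theorem~\ref{thm:complete}.

\section{MHS identities: mixed indices and tame indices}\label{sec:MHS}
It is convenient to encode the right hand sides by power series. For $f=\sum_k f_kv^k\in\C[[v]]$ put
\[
\ang f_n=\sum_{k\ge0}B_{n,k}f_k .
\]
This is the relation between the members of a Bailey pair at $q=1$. Since $B_{n,n}\ne0$ and $B_{n,k}=0$ for $k>n$, the sequence $\ang f$ determines $f$. Let
\[
\theta=v\frac d{dv},\qquad \rho=\frac{1-v}{1+v},\qquad \tau=\frac{2v^{1/2}}{1+v},
\]
so that $\rho^2+\tau^2=1$. On $v^{1/2}\C[[v^{1/2}]]$ we have the operators
\[
X=\theta^{-1},\qquad Y_+=\theta^{-1}\rho^{-1},\qquad Y_-=\theta^{-1}\rho,\qquad Z=\theta^{-1}\tau .
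\]
The first three are bijective, and $Z$ may also be applied to constants. For all $s\in\N$ define
\[
W_s=XY_-^{s-2}X,\qquad W_{\tilde s}=ZY_-^{s-2}Z .
\]
In particular $W_1=Y_+$ and $W_{\tilde1}=\theta^{-1}(\rho^{-1}-\rho)$. For a nonempty mixed index $\bfs$ set
\[
f_\bfs=W_{s_1}\cdots W_{s_\ell}\,g\in v\Q[[v]],\qquad
g=\begin{cases}1-\rho&\text{if $s_\ell$ has no tilde},\\ 1&\text{if $s_\ell$ has a tilde}.\end{cases}
\]
We put $f_\emptyset=1$, and we extend $f_\bfs$ linearly to entries $\ho$, read as the formal difference of $1$ and $\tilde1$.

\begin{thm}\label{thm:MHSmixed}
For every mixed index $\bfs$ and all $n\in\N_0$ we have $S_n(\bfs)=\ang{f_\bfs}_n$.
\end{thm}

\begin{rem}\label{rem:bracket}
The right hand side is a single nested sum. For series $\varphi_i=\sum_{d\ge0}\alpha_i(d)v^d$ with $\alpha_w(0)=0$, write
\begin{equation}\label{equ:bracket}
[\varphi_1|\cdots|\varphi_w]=\theta^{-1}\varphi_1\cdots\theta^{-1}\varphi_w
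=\sum_{k_1\ge\cdots\ge k_w>k_{w+1}=0}v^{k_1}\prod_{i=1}^w\frac{\alpha_i(k_i-k_{i+1})}{k_i}.
\end{equation}
Then $f_\bfs$ is one such bracket, with $k_i\in\hf\N$, and the $\alpha_i$ are periodic for $d>0$. Indeed, the coefficients of $v^d$ in $\rho$, $\tau$ and $\rho^{-1}$ are $2\cos\pi d$, $2\sin\pi d$ and $2\cos^2\pi d$. For example, $f_{(2)}=[1|1-\rho]$ and $f_{(\tilde2)}=[\tau|\tau]$ give
\[
H_{2n}(\ol2)=\sum_{k=1}^n\frac{(-1)^k\binom nk}{\binom{n+k}k}\Bigg(\frac2k\sum_{j=1}^k\frac1{2j-1}-\frac1{2k^2}\Bigg).
\]
\end{rem}

When $\tau$ does not occur, we obtain ordinary alternating sums on the right.

\begin{thm}\label{thm:MHStame}
The map $\sigma$ is a weight-preserving bijection from the nonempty indices with entries in $\N\cup\{\ho\}$ to the nonempty tame indices, and
\[
S_n(\bfs)=\delta(\bfs)\,\calH^\sharp_n(\sigma(\bfs))\qquad\text{for all }n\in\N .
\]
\end{thm}

\begin{rem}
For $\bfs=(\{2\}^a,1)$ we recover the identity $H_n^\star(\{2\}^a,1)=2\sum_{k\le n}B_{n,k}/k^{2a+1}$ of \cite{HHT}. By Vandermonde's determinant, these identities alone determine the $B_{n,k}$ with $1\le k\le n$. So the weight used in the definition of $\calM_M$ is forced.
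\end{rem}

\section{A combinatorial lemma}\label{sec:lemma}
For Theorem~\ref{thm:general}(ii) we need non-integral upper limits. For real $m$ and a Laurent series $f$ in $v^{1/2}$ put
\[
b_m(k)=\frac1{\Gamma(m+k+1)\Gamma(m-k+1)},\qquad \{f\}_m=\sum_kb_m(k)f_k .
\]
The sum is finite if all exponents of $f$ lie in $m+\Z$. In general the reflection formula gives $b_m(k)=O(k^{-2m-1})$, locally uniformly in $m$. For $x>-1$ and $f\in\C[[v]]$ we extend the earlier notation by
\[
B_{x,k}=\prod_{j=1}^k\frac{x-j+1}{x+j},\qquad \ang f_x=\sum_kB_{x,k}f_k=\Gamma(x+1)^2\{f\}_x .
\]

Call a series \emph{small} if its coefficients are $O(k^{-1+\eps})$ for every $\eps>0$. If $h$ is small and $\varphi$ has bounded coefficients, then $\varphi h$ has coefficients $O(k^\eps)$, so $\theta^{-1}(\varphi h)$ is small whenever it is defined. Hence every $f_\bfs$ is small, and
\[
\beta_x(\bfs):=\ang{f_\bfs}_x
\]
is defined and continuous for $x>-\hf$. Note that $\beta_x(\emptyset)=1$.

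\begin{lem}\label{lem:rec}
Let $s\in\N$ and let $\bfs'$ be a mixed index, possibly empty.
\begin{enumerate}
\item[\upshape(i)] For $x>\hf$ we have $\beta_x(s,\bfs')-\beta_{x-1}(s,\bfs')=x^{-s}\beta_x(\bfs')$.
\item[\upshape(ii)] For $x\ge1$ we have $\beta_x(\tilde s,\bfs')-\beta_{x-1}(\tilde s,\bfs')=(x-\hf)^{-s}\beta_{x-1}(\bfs')$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $b_{m-1/2}(k\pm\hf)=(m\mp k)b_m(k)$, as well as $1/\tau=\hf(v^{-1/2}+v^{1/2})$ and $\rho/\tau=\hf(v^{-1/2}-v^{1/2})$. Comparing the coefficients of $f_k$ gives
\begin{align}
\{f/\tau\}_{m-1/2}&=m\{f\}_m,\label{equ:a}\\
\{\rho f/\tau\}_{m-1/2}&=\{\theta f\}_m,\label{equ:b}\\
\{\theta(f/\tau)\}_{m-1/2}&=(m-\hf)\{\theta f\}_m .\label{equ:c}
\end{align}
Likewise $b_{x-1}(k)=(x^2-k^2)b_x(k)$ gives
\begin{equation}\label{equ:d}
\ang f_x-\ang f_{x-1}=\Gamma(x)^2\{\theta^2f\}_x .
\end{equation}
Apply \eqref{equ:a} to $\rho f$ and compare with \eqref{equ:b}. This yields $m\{\rho f\}_m=\{\theta f\}_m$. In particular $\{\rho\}_x=0$, so $\ang{1-\rho}_x=1$. Moreover $\theta Y_-=\rho$, and therefore
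\begin{equation}\label{equ:e}
\{\theta Y_-^jf\}_m=m^{-j}\{\theta f\}_m\qquad(j\ge-1).
\end{equation}

For (i) let $g=f_{\bfs'}$, or $g=1-\rho$ if $\bfs'$ is empty. In either case $\ang g_x=\beta_x(\bfs')$. By \eqref{equ:e},
\[
\{\theta^2W_sg\}_x=\{\theta Y_-^{s-2}Xg\}_x=x^{2-s}\{g\}_x,
\]
and (i) follows from \eqref{equ:d}. For (ii) let $g=f_{\bfs'}$, $h=Y_-^{s-2}Zg$ and $m=x-\hf$. Using \eqref{equ:c}, \eqref{equ:e} and \eqref{equ:a} in turn, we get
\[
\{\theta^2W_{\tilde s}g\}_x=\{\theta(\tau h)\}_x=m^{-1}\{\theta h\}_m=m^{1-s}\{\tau g\}_m=m^{-s}\{g\}_{x-1}.
\]
Again \eqref{equ:d} gives the assertion.

It remains to check convergence. If $x\in\N$, all the sums above are finite. In general, \eqref{equ:a}--\eqref{equ:c} were applied only to series $\varphi h_0$ with $h_0$ small and $\varphi$ a linear combination of $1,\rho,\rho^{-1},\tau,\tau/\rho$. Such series have coefficients $O(k^\eps)$. The rearrangements are then absolutely convergent for $m>\hf$ in \eqref{equ:a} and \eqref{equ:b}, and for $m>1$ in \eqref{equ:c}. Equation \eqref{equ:d} was applied to small series, for which $x>\hf$ suffices. These conditions hold in (i) when $x>\hf$, and in (ii) when $x>1$.
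\end{proof}

\section{Proofs of the MHS identities and of Theorems \ref{thm:alt21} and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:MHSmixed}]
By the definition of $\succeq$,
\begin{align*}
S_n(s,\bfs')-S_{n-1}(s,\bfs')&=n^{-s}S_n(\bfs'),\\
S_n(\tilde s,\bfs')-S_{n-1}(\tilde s,\bfs')&=(n-\hf)^{-s}S_{n-1}(\bfs').
\end{align*}
By Lemma~\ref{lem:rec} the $\beta_n$ satisfy the same recurrences. Both sequences equal $1$ for the empty index, and both vanish at $n=0$ for every other index. The theorem follows by induction on the depth and on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MHStame}]
Alternating indices $\bfp$ correspond bijectively to words $X^{n_1-1}Y_{\eta_1}\cdots X^{n_r-1}Y_{\eta_r}$, by $n_j=|p_j|$ and $\eta_j=\sgn(p_1)\cdots\sgn(p_j)$. The index is tame exactly when every $Y_+$ is preceded by an even number of letters $X$. The words produced by $\sigma$ have this property.

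Conversely, take a word with this property. If it contains an odd number of letters $X$, it ends in $Y_-$, and we change that last letter to $X$. Now pair off the letters $X$ from left to right. Only $Y_-$ can occur inside a pair, so the word arises from exactly one index by \eqref{equ:subst}. Thus $\sigma$ is bijective.

Since $W_1=Y_+$ and $W_1-W_{\tilde1}=Y_-$, the substitution \eqref{equ:subst} lists the operators that define $f_\bfs$. At the right end we have
\begin{gather*}
f_{(1)}=\theta^{-1}(\rho^{-1}-1),\qquad f_{(\ho)}=\theta^{-1}(\rho-1),\\
X(1-\rho)=-\theta^{-1}(\rho-1).
\end{gather*}
Hence
\[
\delta(\bfs)f_\bfs=\big[\{1\}^{n_1-1}\big|\rho^{-\eta_1}\big|\cdots\big|\{1\}^{n_r-1}\big|\rho^{-\eta_r}-1\big].
\]
Now $\rho^{-\eta}=1+2\sum_{d\ge1}\eta^dv^d$ and $\prod_j\eta_j^{k_j-k_{j+1}}=\prod_j\sgn(p_j)^{k_j}$, where $k_{r+1}=0$. So \eqref{equ:bracket} gives
\begin{equation}\label{equ:fsharp}
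\delta(\bfs)f_\bfs=\sum_{k_1\ge\cdots\ge k_r\ge1}2^{\#\{k_1,\dots,k_r\}}v^{k_1}\prod_{j=1}^r\frac{\sgn(p_j)^{k_j}}{k_j^{|p_j|}} .
\end{equation}
It remains to apply Theorem~\ref{thm:MHSmixed}, extended linearly to entries $\ho$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:alt21} and \ref{thm:general}]
We use Abel's test in the following form. If $\sum \alpha_k$ converges, and weights $1\ge u_1\ge u_2\ge\cdots\ge0$ vary so that each $u_k\to1$, then $\sum u_k\alpha_k\to\sum \alpha_k$.

If $s_1\ne1$ then $p_1\ne1$, so \eqref{equ:fsharp} converges at $v=1$. Taking $u_k=B_{n,k}$ and $n\to\infty$ gives Theorem~\ref{thm:general}(i). Theorem~\ref{thm:alt21} is the case of the word $X^{2a_1}Y_{\eta_1}\cdots X^{2a_r}Y_{\eta_r}$.

Now suppose $s_1\ne\ho$. Then $p_1\neq\ol1$, so \eqref{equ:fsharp} converges at $v=-1$, with sum $\zeta^\sharp(-p_1,p_2,\dots,p_r)$. Since $B_{-1/2,k}=(-1)^k$, we may write $f_\bfs(-1)=\beta_{-1/2}(\bfs)$. For $\hf<x<1$ the weights
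\[
u_k=(-1)^kB_{x-1,k}=\prod_{j=1}^k\frac{j-x}{j+x-1}
\]
are positive and decreasing in $k$, and they tend to $1$ as $x\downarrow\hf$. Hence $\beta_{x-1}(\bfs)\to\beta_{-1/2}(\bfs)$, and Lemma~\ref{lem:rec}(i) remains true for $\bfs$ at $x=\hf$.

For $m\in\hf\N$ let $m^\flat$ be the largest element of $\N-\hf$ not exceeding $m$. Summing the recurrences of Lemma~\ref{lem:rec} gives
\[
\beta_x(s_i,\dots,s_\ell)=\beta_{n-1/2}(s_i,\dots,s_\ell)-\sum_{\substack{m\in\frac12\N\\ x<m\le n-1/2}}\psi_{s_i^\vee}(m)\,\beta_{m^\flat}(s_{i+1},\dots,s_\ell)
\]
for $x\in\{\hf,\tfrac32,\dots,n-\hf\}$, and also for $x=-\hf$ when $i=1$. The condition $m'>m^\flat$ is the same as $m'\succeq m$. Iterating, we therefore obtain
\begin{equation}\label{equ:conv}
f_\bfs(-1)=\sum_{i=0}^\ell(-1)^iS_{n-1/2}(s_i^\vee,\dots,s_1^\vee)\,\beta_{n-1/2}(s_{i+1},\dots,s_\ell).
\end{equation}

For any fixed index we have $S_n=O(n^\eps)$ and $S_n-S_{n-1/2}=O(n^{-1+\eps})$. Since $\beta_n=S_n$, part (ii) follows from \eqref{equ:conv} once we show that
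\[
\ang f_n-\ang f_{n-1/2}=O(n^{-1+\eps})\qquad\text{for every small }f\in\C[[v]].
\]
For $k\le n$ we have
\[
0\le B_{n,k}-B_{n-1/2,k}\le B_{n,k}-B_{n-1,k}=\frac{k^2}{n^2}B_{n,k}.
\]
Also $\sum_kkB_{n,k}=n/2$, because $2kB_{n,k}=(n-k+1)B_{n,k-1}-(n-k)B_{n,k}$. So the terms with $k\le n$ contribute $O(n^{-1+\eps})$. For $j>n$ the $j$th factor of $B_{n-1/2,k}$ has absolute value at most $(j-1)/j$. Thus $|B_{n-1/2,k}|\le nB_{n,n}/k$ for $k>n$. As $B_{n,n}\le2^{-n}$, these terms contribute $O(n2^{-n})$.
\end{proof}

\begin{cor}\label{cor:span}
Every Euler sum is a $\Q[\pi^2]$-linear combination of $1$ and the values $S(\{2\}^{a_1},\ho,\dots,\{2\}^{a_r},\ho)$.
\end{cor}

\begin{proof}
We use Deligne's theorem \cite{Deligne} in the form given by Glanois \cite{Glanois}: every Euler sum of depth at most $d$ is a $\Q[\pi^2]$-linear combination of $1$ and the sums $\zeta(\ol{2a_1+1},2a_2+1,\dots,2a_r+1)$ with $r\le d$. By Theorem~\ref{thm:alt21}, the value in the corollary is $2^r$ times such a sum plus convergent Euler sums of smaller depth. Induction on $d$ completes the proof.
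\end{proof}

Machida \cite{Machida} has recently shown by motivic methods that a similar family, defined with strict inequalities, spans the Euler sums over $\Q$. For our family, the passage to Deligne's generators is explicit.

\section{MHS identities: arbitrary colors and levels}\label{sec:colored}
Every colored MHS has an expansion in brackets with algebraic entries. We need this expansion in order to decide when the entries can be made rational. Put
\[
t=\tau^2=\frac{4v}{(1+v)^2},\qquad \vartheta=t\frac d{dt}=\rho^{-1}\theta,\qquad \rho_z=\sqrt{1-zt}\quad(z\in\C^*),
\]
so that $\rho_1=\rho$. We work in $\calO[\log v]$, where $\calO=\bigcup_N\C[[v^{1/N}]]$, and we let $\theta^{-1}$ denote the primitive with constant term zero. Then $[\varphi_1|\cdots|\varphi_w]=\theta^{-1}\varphi_1\cdots\theta^{-1}\varphi_w$ is defined and multilinear for all $\varphi_i\in\calO$.

Consider the directed graph whose vertices are the \emph{colors} $z\in\C^*$ and the \emph{shifts} $(\gk)$, $\gk\in\Q\cap[0,1)$. Put $0^*=0$, and $\gk^*=1-\gk$ for $\gk>0$. The edges and their labels are as follows, with $z=z'$ allowed.
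\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
z\to z'\ \text{(two edges)}&z\to(\gk)&(\gk)\to(\gk)&(\gk)\to z\\ \hline
1/(\rho_z\rho_{z'}),\quad t/(\rho_z\rho_{z'})&t^\gk/\rho_z&1&t^{\gk^*}/\rho_z
\end{array}
\]
To a path $P$ with labels $\gl_1,\dots,\gl_w$ we attach the bracket $[P]=[\rho\gl_1|\cdots|\rho\gl_w]$.

Call $P$ \emph{complete} if it is nonempty, starts at the color $1$ and ends at a color. Let $z_1=1,z_2,\dots,z_{\ell+1}$ be the colors it visits. The part from $z_i$ to $z_{i+1}$ is described by its length $s_i$ and a number $\gk_i$. If $s_i\ge2$, then $(\gk_i)$ is the shift it passes through. If $s_i=1$, we put $\gk_i=0$ for the first of the two edges and $\gk_i=\hf$ for the second. Define operators on sequences $\gamma=(\gamma_n)_{n\ge0}$ by
\[
(T_i\gamma)_n=\begin{cases}
\displaystyle\sum_{m=1}^n\frac{z_i^{n-m}\gamma_m}{m^{s_i}}&\text{if }\gk_i=0,\\[3ex]
\displaystyle\sum_{m=1}^n\frac{z_i^{n-m}\gamma_{m-1}}{(m-\hf)(m-\gk_i)^{s_i-1}}&\text{if }\gk_i>0,
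\end{cases}
\]
and let $S_n(P)$ be the result of applying $T_1\cdots T_\ell$ to the sequence $z_{\ell+1}^n$. The complete paths with all $z_i=1$ and all $\gk_i\in\{0,\hf\}$ give precisely the sums $S_n(\bfs)$ with nonempty mixed $\bfs$.

If $\gk_\ell=0$, let $P^\circ$ be obtained from $P$ by replacing its last edge by the edge with the same source and target $(0)$.

\begin{thm}\label{thm:colored}
For every complete path $P$ we have $S_n(P)=\ang{f_P}_n$, where $f_P=[P]$ if $\gk_\ell>0$, and $f_P=[P]-[P^\circ]$ if $\gk_\ell=0$.
\end{thm}

\begin{proof}
Let $c_n=4^{-n}\binom{2n}n$ and $G(\gamma)=\sum_nc_n\gamma_nt^n$. Since $dt/t=\rho\,dv/v$, the coefficient of $t^n$ in $v^k/\rho$ is the residue of $v^kt^{-n}dv/v$ at $0$. This residue is $4^{-n}\binom{2n}{n-k}=c_nB_{n,k}$. Thus $\gamma=\ang f$ if and only if $f=\rho\,G(\gamma)$.

Drop the subscript $i$ and let $\gamma'=T\gamma$. Since $nc_n=(n-\hf)c_{n-1}$, the coefficient of $t^n$, $n\ge1$, in
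\[
\rho_z\vartheta\big(\rho_zG(\gamma')\big)=\big((1-zt)\vartheta-\hf zt\big)G(\gamma')
\]
is $nc_n(\gamma'_n-z\gamma'_{n-1})$. This equals $c_n\gamma_n/n^{s-1}$ if $\gk=0$, and $c_{n-1}\gamma_{n-1}/(n-\gk)^{s-1}$ if $\gk>0$. As $\gamma'_0=0$, we get
\[
\rho_zG(T\gamma)=\vartheta^{-1}\rho_z^{-1}t^{\gk}\,\vartheta^{1-s}\,t^{\gk^*}G(\gamma),
\]
where $G(\gamma)$ must be replaced by $G(\gamma)-\gamma_0$ if $\gk=0$.

Apply this to $T_1,\dots,T_\ell$, and use $\vartheta^{-1}=\theta^{-1}\rho$ and $G(z^n)=1/\rho_z$. The multipliers that follow the successive integrations are the labels of $P$. The correction $\gamma_0$ is nonzero only for the innermost sequence, where it produces $-[P^\circ]$.
\end{proof}

These sums include all colored MHS, as we now show. For a vector space $V$ write $V^\otimes=\bigoplus_{w\ge1}V^{\otimes w}$. Let $\calR$ be the space of functions on $\N$ with basis $y^m(m-\gk)^{-s}$, where $y\in\C^*$, $\gk\in\Q\cap[0,1)$ and $s\in\N$. Let $\calR_N$ be the subspace given by $N\gk\in\Z$. By partial fractions, both are closed under multiplication. Define a linear map $\Sigma$ from $\calR^\otimes$ to sequences by
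\[
\Sigma(R_1\otimes\cdots\otimes R_\ell)_n=\sum_{n\ge m_1>\cdots>m_\ell\ge1}R_1(m_1)\cdots R_\ell(m_\ell).
\]

\begin{lem}\label{lem:span}
We have $\calL_N\subset\Sigma(\calR_N^\otimes)$. Moreover, $\calR^\otimes$ has a basis $(\xi_P)$, indexed by the complete paths, such that $\Sigma(\xi_P)_n=S_n(P)$.
\end{lem}

\begin{proof}
In $H_{Nn}(\bfs;\bfy)$ write each summation index as $N(m-\gk)$, with $1\le m\le n$ and $\gk\in\frac1N\Z\cap[0,1)$. Grouping the indices with the same $m$ gives the first assertion.

Put $R_{0,s}=m^{-s}$, and $R_{\gk,s}=(m-\hf)^{-1}(m-\gk)^{1-s}$ for $\gk>0$. Here $s=1$ is allowed only for $\gk\in\{0,\hf\}$. By partial fractions the functions $y^mR_{\gk,s}$ form a basis of $\calR$. Splitting each weak inequality in $S_n(P)$ into a strict inequality and an equality gives $S_n(P)=\Sigma(\xi_P)_n$, where $\xi_P$ is a nonzero multiple of $\bigotimes_i(z_{i+1}/z_i)^mR_{\gk_i,s_i}$ plus shorter tensors. Each tensor of basis elements is the leading term for exactly one $P$. So the $\xi_P$ form a basis.
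\end{proof}

\section{Proof of Theorem \ref{thm:complete}}\label{sec:complete}
Fix $M$ and let $K=\C(v^{1/M})$. Let $V_M$ be the space of all $\varphi\in K$ such that $\varphi\,dv/v$ has at most simple poles on the projective $v^{1/M}$-line. It has the basis
\[
1,\qquad \frac{yv^{1/M}}{1-yv^{1/M}}\quad(y\in\C^*).
\]
In particular $\rho^{\pm1}\in V_1$ and $\tau\in V_2$. Let $\calI_M$ be the span of the brackets \eqref{equ:bracket} with all entries in $V_M$ and last entry vanishing at $0$. Expanding in the above basis shows that $\calI_M$ is spanned by the series $\sum_{k_1>\cdots>k_\ell\ge1}v^{k_1/M}\prod_iy_i^{k_i}/k_i^{s_i}$. The condition $M\mid k_1$ can be imposed by averaging over $M$th roots of unity. Hence
\begin{equation}\label{equ:MM}
\calM_M=\{\ang f: f\in\calI_M\cap\C[[v]]\}.
\end{equation}

Call a color $z$ \emph{rational} if $\rho_z\in K$, and a shift $(\gk)$ rational if $t^\gk\in K$. Let $\Lambda$ be the multiplicative group generated by all $\rho_z$ and $t^\gk$, and put $L=K(\Lambda)$. Let $U$ be the complex span of the $\rho\gl$, where $\gl$ runs over the labels not in $K$.

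\begin{lem}\label{lem:forms}
\
\begin{enumerate}
\item[\upshape(i)] The rational vertices are the color $1$, the shift $(0)$ and, if $M$ is even, the shift $(\hf)$. If a label $\gl$ lies in $K$, then $\rho\gl\in V_M$.
\item[\upshape(ii)] If $\varphi\in V_M$, $u\in U$ and $\varphi+u\in\theta L$, then $\varphi=u=0$.
\item[\upshape(iii)] The map $\varphi_1\otimes\cdots\otimes\varphi_w\mapsto[\varphi_1|\cdots|\varphi_w]$ is injective on $(V_M\oplus U)^\otimes$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). For $z\ne1$ the function $\rho_z$ branches at the two roots of $(1+v)^2=4zv$. These are simple, differ from $0$ and $-1$, and determine $z$. The function $t^\gk$ can branch only over $v=0,-1,\infty$, and it lies in $K$ exactly when $2\gk$ and $M\gk$ are integers. This gives the rational vertices.

It also shows that the labels in $K$ are
\[
1,\qquad\frac1{1-zt},\qquad\frac t{1-zt},\qquad\frac1\rho,\qquad\text{and, for even $M$,}\quad\frac\tau\rho .
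\]
For the first three, $\gl\,dt/t$ has only simple poles, and so does its pull-back $\rho\gl\,dv/v$. For the last two, $\rho\gl$ is $1$ or $\tau$.

(ii). By Kummer theory $L$ is the direct sum of the distinct lines $K\mu$, $\mu\in\Lambda$, and $\theta$ preserves each of them. Suppose $\varphi+u=\theta h$. The component in $K$ gives $\varphi\,dv/v=dh_0$ with $h_0\in K$. A pole of $h_0$ would be a multiple pole of $dh_0$. So $h_0$ is constant and $\varphi=0$.

Now $u/\rho=\vartheta h$. Let $E=\C(t)$. The extension $L/E(\Lambda)$ is finite and its trace commutes with $\vartheta$, so we may assume $h\in E(\Lambda)$. This field is the direct sum of the distinct lines $E\mu$, each preserved by $\vartheta$. The line containing a label determines its branch points in $t\in\C^*$ and its exponent at $t=0$ modulo $\Z$. So each component of $u/\rho$ has one of the forms
\[
\frac{A+A't}{\rho_z\rho_{z'}}\quad(z\ne z'),\qquad\qquad \frac{At^\gk}{\rho_z},
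\]
with $A,A'\in\C$, and it is $\vartheta$ of an element of the same line.

In the first case, the exact form $(A+A't)\,dt/(t\rho_z\rho_{z'})$ has residues $\pm A$ over $t=0$ and $\pm A'/\sqrt{zz'}$ over $t=\infty$. Hence $A=A'=0$.

In the second case, $A\neq0$ would give $t^\gk/\rho_z=\vartheta(Qt^\gk\rho_z)$ for some $Q\in E$, that is,
\[
(1-zt)(\vartheta Q+\gk Q)-\hf ztQ=1 .
\]
A pole of $Q$ of order $e\ge1$ at a finite point produces a pole on the left. At $t=0$ this is because $\gk\ne e$, at $t=1/z$ because $e\ne\hf$, and elsewhere because differentiation raises the order. So $Q$ is a nonzero polynomial, of degree $d$ say. But then the left side has degree $d+1$, since $d+\gk+\hf\ne0$. This contradiction shows $u=0$.

(iii). This is the standard independence argument for iterated integrals; compare \cite{DDMS}. By (ii) the sum $V=V_M+U$ is direct and $V\cap\theta L=0$. Let $\omega$ run over the words in a basis of $V$, with $[\emptyset]=1$. Suppose there is a nontrivial relation $\sum h_\omega[\omega]=0$ with $h_\omega\in L$. Choose one whose greatest word length $w$ is minimal, and which has as few words of length $w$ as possible. Then $w\ge1$, and we may assume $h_{\varphi_0\omega_0}=1$ for some word $\varphi_0\omega_0$ of length $w$. Applying $\theta$ gives
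\[
\sum_\omega\Big(\theta h_\omega+\sum_\varphi\varphi\,h_{\varphi\omega}\Big)[\omega]=0 .
\]
This relation has fewer words of length $w$, so it is trivial. Hence $h_\omega\in\C$ for all $\omega$ of length $w$, and $\theta h_{\omega_0}=-\sum_\varphi h_{\varphi\omega_0}\varphi$ is a nonzero element of $V$. This contradicts (ii).
\end{proof}

\begin{lem}\label{lem:paths}
The sequences $S_n(P)$, with $P$ complete, are linearly independent. If $\sum a_PS_n(P)$ lies in $\calM_M$, then every $P$ with $a_P\ne0$ visits only rational vertices.
\end{lem}

\begin{proof}
For a path $P$ let $\omega_P=\rho\gl_1\otimes\cdots\otimes\rho\gl_w\in(V_M\oplus U)^\otimes$. The labels of the edges leaving a given vertex are linearly independent over $\C$. Indeed, they lie in distinct lines $E\mu$, apart from the pairs $1/(\rho_z\rho_{z'})$ and $t/(\rho_z\rho_{z'})$. By induction on the length, the tensors $\omega_P$ of the paths with a given starting vertex are linearly independent.

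By Theorem~\ref{thm:colored}, $\sum a_PS_n(P)=\ang f_n$, where $f$ is the image of
\[
\Omega=\sum_Pa_P\,\omega_P-\sum_{P:\ \gk_\ell=0}a_P\,\omega_{P^\circ}
\]
under the bracket map. A path $P^\circ$ ends at a shift, so it is never complete. Hence, for complete $P$, the coefficient of $\omega_P$ in $\Omega$ is exactly $a_P$. If the sequence is zero, then $f=0$, so $\Omega=0$ by Lemma~\ref{lem:forms}(iii), and all $a_P$ vanish.

If the sequence lies in $\calM_M$, then $\Omega\in V_M^\otimes$ by \eqref{equ:MM} and Lemma~\ref{lem:forms}(iii). So $\Omega$ is fixed by the projection $V_M\oplus U\to V_M$, applied to every tensor factor. This projection fixes the tensor of a path whose labels all lie in $K$, and kills the tensors of all other paths. Therefore all labels of $P$ lie in $K$ whenever $a_P\ne0$. An edge from a rational vertex to a non-rational one has its label outside $K$. Since $P$ starts at the rational vertex $1$, the lemma follows.
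\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Averaging over roots of unity shows that $\calL_N\subset\calL_{N'}$ for $N\mid N'$ and $\calM_M\subset\calM_{M'}$ for $M\mid M'$. By Theorems~\ref{thm:MHSmixed} and \ref{thm:MHStame} and by \eqref{equ:MM}, the three lists lie in $\calL_1\cap\calM_1$, $\calL_2\cap\calM_1$ and $\calL_2\cap\calM_2$, respectively.

The $S_n(\bfs)$ with mixed $\bfs$ are linearly independent by Lemma~\ref{lem:paths}. Replacing the symbol $\tilde1$ by $\ho$ is an invertible change of basis. In each weight, list (iii) has the same span and the same number of members as the mixed sums. So all three lists are linearly independent.

Conversely, let $\gamma\in\calL_N\cap\calM_M$. By Lemmas~\ref{lem:span} and \ref{lem:paths}, $\gamma$ is a combination of sums $S_n(P)$ for paths with only rational vertices. By Lemma~\ref{lem:forms}(i) these are sums $S_n(\bfs)$ with mixed $\bfs$, which proves (iii). If $M$ is odd, the shift $(\hf)$ cannot be visited. The only possible entry with a tilde is then $\tilde1$, which proves (ii).

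Finally let $N$ be odd. Let $\calR'\subset\calR$ be spanned by the functions $m^{-s}$ and $(m-\hf)^{-s}$. We have just seen that $\gamma\in\Sigma(\calR'^{\otimes})$, and also $\gamma\in\Sigma(\calR_N^\otimes)$. By Lemmas~\ref{lem:span} and \ref{lem:paths} the map $\Sigma$ is injective. Hence $\gamma\in\Sigma((\calR'\cap\calR_N)^\otimes)$. Since $\calR'\cap\calR_N$ is spanned by the $m^{-s}$, this proves (i).
\end{proof}

\section{Concluding Remarks}
Theorem~\ref{thm:complete} settles the question for finite sums. For instance, $H_{3n}(1)$ lies in no $\calM_M$, and $\calH_n^\sharp(2)$ lies in no $\calL_N$. It is a statement about sequences, however, and it does not exclude further relations among their limits. Theorem~\ref{thm:general}(ii) shows that such relations exist. The two parts of Theorem~\ref{thm:general} together cover every convergent $\zeta^\sharp(\bfp)$ for which $\bfp$ or $(-p_1,p_2,\dots,p_r)$ is tame. We have no formula of comparable shape for the remaining indices, such as $(2,\ol1)$.

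The finite identities also yield congruences. For an odd prime $p$ and $n=(p-1)/2$ we have $B_{n,k}\equiv(-1)^k\pmod p$ for $k\le n$. Theorem~\ref{thm:MHSmixed} therefore expresses every alternating sum $H_{p-1}(\bfs)$ modulo $p$ through truncations of the series $f_{\bfs'}(-1)$, with $\bfs'$ mixed of the same weight. It would be interesting to know which relations among finite Euler sums follow in this way.

\end{document}
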